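# Power savings in the Goldbach problem for primes that are sums of two squares plus one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that all but $O(X^{24/25})$ even integers $n\le X$ with $n\not\equiv5,8\pmod 9$ are sums of two primes of the form $x^2+y^2+1$. The previous bound, due to Teräväinen, was $o(X)$. If we leave out the $n$ for which $n-2$ is divisible by a large power of $2$, the number of exceptions drops to $O(X^{2/3+\varepsilon})$. The proofs use the recently obtained zero-free half-plane for Dirichlet $L$-functions, together with a new estimate of Bombieri–Vinogradov type on average over an arbitrary sparse set of shifts.

## 1 Introduction

Write $\mathscr P$ for the set of primes of the form $x^2+y^2+1$. We call an even integer $n>2$ *admissible* if $n\not\equiv5,8\pmod9$. An even integer in one of these two classes can lie in $\mathscr P+\mathscr P$ only when a summand equals $3$. Let $\mathcal E(X)$ be the set of admissible $n\le X$ outside $\mathscr P+\mathscr P$.

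**Theorem 1.1.** *We have $|\mathcal E(X)|\ll X^{24/25}$.*

Teräväinen [20] proved that $|\mathcal E(X)|=o(X)$, using the transference principle of Matomäki and Shao [13], and we know of no later improvement. Matomäki [12] and Tolev [21] had treated the problem with one prime in $\mathscr P$ and the other unrestricted. Mousavi [16] recently saved any power of $\log X$ for sums of an element of $\mathscr P$ and the square of a prime.

The prime $2$ plays a special role. The odd part of a positive sum of two squares is $1\pmod 4$. So if $n=p+q$ with $p,q\in\mathscr P$ and $2^J\mid n-2$, then $p\equiv q\equiv1\pmod{2^{J-1}}$. Any power saving therefore requires primes of $\mathscr P$ in progressions whose modulus is a power of $X$. Away from this case we can do much better.

**Theorem 1.2.** *Fix $A,\varepsilon>0$. The number of $n\in\mathcal E(X)$ such that no power of $2$ exceeding $(\log X)^A$ divides $n-2$ is $O(X^{2/3+\varepsilon})$.*

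**Corollary 1.3.** *Fix $A,\varepsilon>0$.*

*(i) If $X^{2/3+\varepsilon}\le H\le X$, all but $O(H(\log X)^{-A})$ admissible $n\in[X,X+H]$ lie in $\mathscr P+\mathscr P$.*

*(ii) Every large odd $n$ equals $p_1+p_2+p_3$ with all $p_i\in\mathscr P$ and $p_3\le n^{2/3+\varepsilon}$.*

The exceptional set is infinite. By the observation above, $2^J+2$ is an exception unless $2^{J-1}+1$ is prime, so $|\mathcal E(X)|\gg\log X$. A natural target is the exponent $\frac12+\varepsilon$, which Li and Liu [11] reached for unrestricted primes (see also [19]) by means of Theorem A below. We do not reach it, and we do not obtain an asymptotic formula.

Besides classical results we quote two theorems from recent preprints. The first is used throughout.

**Theorem A** (OpenAI [17]). *No Dirichlet $L$-function has a zero with real part greater than $11/12$.*

The second is a theorem of Hughes [7], stated as Theorem B in Section 4. It is needed only for Theorem 1.2 and Corollary 1.3. It comes from a method originating in [18], with which Jiang, Lau and Lü [10] found the asymptotic density of $\mathscr P$.

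Suppose that $E$ is a large set of exceptions. We show that sieve-weighted primes, once averaged over shifts by $E$, are close in mean square to a non-negative model. The use of such models follows Grimmelt and Teräväinen [5]. Our major arcs are defined in terms of $E$. There are few of them because a non-zero difference of two elements of $E$ has few divisors, as in Gallagher's larger sieve. In the type II sums we apply the Cauchy–Schwarz inequality in the manner of Mikawa [14]. The main new step, Lemma 7.3, shows that the resulting bound fails to save a power only on these major arcs.

For Theorem 1.1 we combine this with Iwaniec's sieve [8], as in [20]. For Theorem 1.2 we use only a majorant. By Theorem B, the semilinear upper bound sieve of level $X^\rho$ overcounts $\mathscr P$ by the factor $\rho^{-1/2}$. This is less than $2$ once $\rho>1/4$, and a factor below $2$ is enough for a binary problem.

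### 1.1 Structure of the proofs

Section 2 states the comparison with the model, Proposition 2.2. Sections 3 and 4 deduce the theorems from it. Section 5 reduces it to Proposition 5.1, which is proved by the circle method. The arcs are defined in Section 6, the minor arcs are treated in Sections 7 and 8, and the major arcs in Section 9.

### 1.2 Notation

We put $L=\log X$ and write $n\sim T$ for $T\le n<2T$. The symbol $*$ is Dirichlet convolution, $c_r(\cdot)$ is Ramanujan's sum, $\gamma_0$ is Euler's constant, and $\widehat f(\alpha)=\sum_hf(h)e(\alpha h)$.

The number $\varepsilon>0$ is small, and $\eta>0$ is small in terms of $\varepsilon$. We write $a\prec b$ for $|a|\le X^{o(1)}b$, and $a\lesssim b$ for $a\ll X^{O(\eta)}b$ with an absolute constant in the exponent. With $C$ a large absolute constant, let
$$z=L^C,\qquad P=\prod_{5\le p\le z}p,\qquad V=\frac{\varphi(P)}P,\qquad \mathfrak s=2\Big(\frac{e^{\gamma_0}\log z}{\pi L}\Big)^{1/2}.$$
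Exponents in $L^{O(1)}$ never depend on $C$. The set $\mathcal B$ consists of the positive integers all of whose prime factors exceed $z$ and are $1\pmod4$.

*Separating variables* means writing the indicator of an interval as an integral of the functions $m^{it}$, at the cost of a factor $O(L)$ [9, Lemma 13.11].

## 2 Comparison with a non-negative model

**Lemma 2.1.** *Let $n$ be admissible and $2^J\,\|\,n-2$. Then $n-2=W_1h_1+W_2h_2$ for some $W_1\in 2^J\{1,9\}$, $W_2\in2^J\{2,4,18,36\}$ and integers $h_i\equiv1\pmod4$ with $3\nmid h_i(W_ih_i+1)$.*

**Proof.** Put $J'=J+2$ if $(n-2)/2^J\equiv1\pmod4$, and $J'=J+1$ otherwise. If $n-2-x\equiv2^{J'}\pmod{2^{J'+2}}$, then $x\equiv2^J\pmod{2^{J+2}}$. As $n-2\not\equiv3,6\pmod9$, we can also arrange that each of $x$ and $n-2-x$ is either $1\pmod3$ or $\pm9\pmod{27}$. These two numbers are $W_1h_1$ and $W_2h_2$. ∎

Let $W$ be one of these moduli, and let $h_0\equiv1\pmod 4$ satisfy $3\nmid h_0(Wh_0+1)$. Put
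$$W=X^j,\quad Y=X/W,\quad I=\{h:X<Wh+1\le2X\},\quad \mathcal I=\{h\in I:h\equiv h_0\ (12)\}.$$
A prime $Wh+1$ with $h\in\mathcal B$ lies in $\mathscr P$. Our model is
$$M(h)=V^{-2}1_{\mathcal I}(h)1_{(h(Wh+1),P)=1}.$$
For a set $E\subset12\mathbb Z\cap[0,Y]$ with $Z$ elements, define
$$\|f\|_E^2=\sum_x\Big|\frac1Z\sum_{n\in E}f(x+n)\Big|^2\le\|f\|_2^2 .$$

We consider three cases. In each of them $m$ and $h^*$ are the two forms $h$ and $Wh+1$ in some order, and $u=\xi*\Lambda$. When $u=\Lambda$, it is understood that $\xi=1_{\{1\}}$. Sieve weights are those of the beta sieve [2, Chapter 11].

**(a)** Here $Z=\lceil X^{24/25-\varepsilon}\rceil$, so that $j\le0.04+\varepsilon$. Let $\sigma=3.2$ if $j\le0.03$ and $\sigma=3.28$ otherwise, and let $y=Y^{1/\sigma}$. Take $m=Wh+1$, $h^*=h$ and $u=\Lambda$. Let $\lambda$ be the lower bound semilinear weights of level $D=Y^{0.41}$ for the primes $p\equiv3\pmod 4$ in $(z,y)$.

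**(b)** With $Z$ and $y$ as in (a), take $m=h$, $h^*=Wh+1$ and
$$\xi(\ell)=\sum_{\substack{T=2^iy\le\sqrt{2Y}\\ i\ge0}}\ \sum_{\substack{\ell=pb,\ p\sim T,\ p\equiv3\,(4)\\ b\in\mathcal B,\ b\le2Y/T^2}}\frac1{\log (Y/(3Tb))}.$$
Thus $0\le\xi\le1$, and $\xi$ is supported on $\ell\le Y^{0.7}$. Let $\lambda$ be the upper bound linear weights of level $D=ZY^{-1/2}X^{-10\varepsilon}$ for the primes in $(z,D^{1/3})$.

**(c)** Here $Z=\lceil X^{2/3+10\varepsilon}\rceil$ and $W=X^{o(1)}$. Take $m=Wh+1$, $h^*=h$, $u=\Lambda$ and $\lambda=\lambda^+*1_{\mathcal A}$. The $\lambda^+$ are the upper bound semilinear weights of level $D=X^{1/4+\varepsilon}$ for the primes $p\equiv3\pmod4$ in $(z,D^{1/2})$. The set $\mathcal A\subset\mathcal B$ is any set of squarefree numbers of size $X^{o(1)}$.

**Proposition 2.2.** *In each of the three cases, put*
$$f(h)=V^{-1}1_{\mathcal I}(h)1_{(h^*,P)=1}\,u(m)\sum_{d\mid h^*}\lambda_d,\qquad\mathfrak c=3\sum_\ell\frac{\xi(\ell)}\ell\sum_d\frac{\lambda_d}d .$$
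*Then $\|f-\mathfrak cM\|_E^2\ll YL^{O(1)}z^{-1/2}$.*

## 3 Deducing Theorem 1.1 from the comparison

### 3.1 A set of exceptions

It suffices to count exceptions in $(\frac52X,3X]$. Classify them by the numbers $W_1,W_2$ and the classes $h_1,h_2\pmod{12}$ from Lemma 2.1, and by their class modulo $12[W_1,W_2]$. There are $O(L)$ groups. So for either theorem it is enough to show that no group contains a set $E$ of $Z$ elements.

Suppose that one does. We attach a subscript $i\in\{1,2\}$ to the objects of Section 2 formed with $W_i$ and $h_i\pmod{12}$. Put $E_i=(E-\min E)/W_i$ and $Y=Y_1\asymp Y_2$, and define
$$\langle f_1,f_2\rangle=\frac1Z\sum_{n\in E}\ \sum_{W_1h_1+W_2h_2=n-2}f_1(h_1)f_2(h_2).$$
The Cauchy–Schwarz inequality gives
$$|\langle f_1,f_2\rangle|\le\min\big(\|f_1\|_{E_1}\|f_2\|_2,\ \|f_1\|_2\|f_2\|_{E_2}\big).\tag{3.1}$$
All functions to which we apply this have $\|\cdot\|_2^2\ll YL^{O(1)}$, by standard divisor bounds.

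For each $n\in E$, the solutions with $h_i\in\mathcal I_i$ are given by $h_1$ running over a progression of length $\asymp Y$ and difference $12W_2/(W_1,W_2)\ll1$. Each prime $p\mid P$ excludes at most $4<p$ classes. The fundamental lemma therefore yields
$$\langle M_1,M_2\rangle\gg Y.\tag{3.2}$$

We record two more facts. Rankin's trick with exponent $1/(2C)$ gives, for fixed $\delta>0$,
$$\sum_{r\mid 6P,\ r>X^\delta}\frac1{\varphi(r)}\ll X^{-\delta/(3C)}.\tag{3.3}$$
By the theorems of Landau and Wirsing, the integers up to $x$ composed of primes $1\pmod 4$ number $(c+O(1/\log x))x/\sqrt{\log x}$, where
$$c=\lim_{t\to\infty}(\pi e^{\gamma_0}\log t)^{-1/2}\prod_{p\le t,\ p\equiv1\,(4)}(1-1/p)^{-1}.$$
We remove the primes up to $z$ by Möbius inversion, using (3.3) for the tail. This gives
$$|\mathcal B\cap[1,x]|=\frac{(1+o(1))\,x}{(\pi e^{\gamma_0}\log z\log x)^{1/2}}\qquad(X^\delta\le x\le 2X).\tag{3.4}$$

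### 3.2 The minorant

We drop the subscript $i$ for the moment. Let
$$F(h)=V^{-1}1_{\mathcal I\cap\mathcal B}(h)\,1_{Wh+1\text{ prime}}\log(Wh+1).$$
Suppose that $h\in\mathcal I$ is coprime to $P$ and has no prime factor $3\pmod4$ below $y$. Since $h\equiv1\pmod 4$ and $y^4>2Y$, either $h\in\mathcal B$, or $h=p_1p_2b$ with $b\in\mathcal B$, $y\le p_2\le p_1$ and $p_2\equiv3\pmod4$. In the second event $(\xi*\Lambda)(h)\ge1$, with $\xi$ as in (b).

Let $f^{(a)},f^{(b)}$ and $\mathfrak c^{(a)},\mathfrak c^{(b)}$ be the functions and constants of Proposition 2.2. It follows that
$$F\ge f^{(a)}-(\log2X)f^{(b)}$$
except when $Wh+1$ is a higher prime power. Such $h$ contribute $\prec X^{1/2}$ to all sums below, and we ignore them.

The main terms of the semilinear and linear sieves [2, Chapters 11, 12 and 14] are as follows. With $\rho=0.41$, we have in case (a)
$$\sum_d\frac{\lambda_d}d\ge(1+o(1))\frac{\mathfrak s}{\sqrt{1-j}}\cdot\frac{\operatorname{arcosh}\sqrt{\rho\sigma}}{\sqrt\rho},$$
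and in case (b)
$$\sum_d\frac{\lambda_d}d\le(2e^{\gamma_0}+o(1))\frac{\log z}{\log D}.$$
In case (b), (3.4) and partial summation also give
$$\sum_\ell\frac{\xi(\ell)}\ell=\frac{\mathcal J(\sigma)+o(1)}{(\pi e^{\gamma_0}\log z\log Y)^{1/2}},$$
where
$$\mathcal J(\sigma)=\int_{1/\sigma}^{1/2}\int_0^{1-2v}\frac{dx\,dv}{2v\sqrt x\,(1-v-x)}=\int_2^\sigma\frac{\operatorname{arsinh}\sqrt{t-2}}{\sqrt{t(t-1)}}\,dt .$$
Hence $\mathfrak c^-:=\mathfrak c^{(a)}-(\log2X)\mathfrak c^{(b)}$ satisfies
$$\mathfrak c^-\ge\frac{3\mathfrak s}{\sqrt{1-j}}\left(\frac{\operatorname{arcosh}\sqrt{\rho\sigma}}{\sqrt\rho}-\frac{\mathcal J(\sigma)}{0.46+j/2}-O(\varepsilon)\right).$$
Numerically $\mathcal J(3)=0.3088\ldots$, and the last integrand is below $0.36$ on $[3,3.28]$. Thus $\mathcal J(\sigma)\le0.309+0.36(\sigma-3)$, and we obtain the following bounds.

| range | $\sigma$ | first term | second term |
|---|---|---|---|
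| $j\le0.03$ | $3.2$ | $>0.832$ | $<0.829$ |
| $j>0.03$ | $3.28$ | $>0.871$ | $<0.863$ |

In both ranges $\mathfrak c^-\gg L^{-1/2}$.

**Proof of Theorem 1.1.** Since $F_2\ge0$, we may replace $F_1$ by its minorant and apply (3.1) and Proposition 2.2. Since $\mathfrak c_1^-M_1\ge0$, we may then do the same with $F_2$. For large $C$ this gives
$$\langle F_1,F_2\rangle\ge\mathfrak c_1^-\langle M_1,F_2\rangle-O(YL^{-2})\ge\mathfrak c_1^-\mathfrak c_2^-\langle M_1,M_2\rangle-O(YL^{-2}).$$
The right side is positive by (3.2). The left side is zero because $E$ consists of exceptions, a contradiction. ∎

## 4 Deducing Theorem 1.2 from the comparison

Let $\Lambda_v(m)=\prod_{p\le v}\frac p{p-1}1_{p\nmid m}$. Let $\mathcal A_K$ be the set of products $p_1\cdots p_K$ with
$$16^{i-1}L^{1/10}<\log p_i\le2\cdot16^{i-1}L^{1/10}.$$
The following is [7, Theorem 12] with $c=2$, $\vartheta=1/4$, $\kappa=1/10$ and $\nu=-1$.

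**Theorem B** (Hughes). *For each $A'>0$ there are $K$ and $B$ with the following property. Uniformly for $L^B\le v\le\exp(L^{9/10})$ and for multiplicative $\chi$ with $|\chi|\le1$,*
$$\sum_{b\ge1}\Big|\sum_{\substack{a\in\mathcal A_K\\X<ab+1\le2X}}\chi(a)(\Lambda-\Lambda_v)(ab+1)\Big|\ll XL^{-A'}.$$

Let $W\ll L^A$. Put $\mathcal A=\mathcal A_K\cap\mathcal B$, $\mathcal W=1*1_{\mathcal A}$ and $\mathfrak a=\sum_{a\in\mathcal A}1/a\asymp_K1$. With $F$ as in Section 3.2, let $F'=F\mathcal W$.

**Lemma 4.1.** *Fix $s\ge1$. There is a $K$ for which the following holds. Let $I'\subset I$ be an interval of length $\asymp Y$, and let $k_0\ll1$ be a multiple of $12$ with no prime factor above $3$. There is a number $\mathfrak c'=(3+o(1))\mathfrak a\mathfrak s$ such that, for all $x$ and all $d\mid P$ with $d\le z^s$,*
$$\sum_{h\in I',\ h\equiv x\ (k_0d)}\big(F'(h)-\mathfrak c'M(h)\big)\ll\frac{YL^{O(1)}}{zd}.$$

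**Proof.** We may assume that $x\equiv h_0\pmod{12}$ and $(x(Wx+1),d)=1$, as otherwise all terms vanish.

Note that $\beta:=1_{\mathcal B}\mathcal W=1_{\mathcal A}*1_{\mathcal B}$. We detect the congruence by characters and the interval by separating variables. Theorem B, with $A'$ large in terms of $A,C,s$, then allows us to replace $F'(h)$ by $V^{-1}\beta(h)\Lambda_v(Wh+1)$. Here $v\ge z$ is a fixed power of $L$.

Let $\chi$ be a character to a modulus $k\le e^{2\sqrt L}$, induced neither by the trivial character nor by the non-principal character $\chi_4$ modulo $4$. The series $\sum_{b\in\mathcal B}\chi(b)b^{-\omega}$ is $(L(\omega,\chi)L(\omega,\chi\chi_4))^{1/2}$ times an Euler product that is $\prec1$ for $\Re\omega\ge1-1/(2C)$. By Theorem A and Perron's formula, $\sum_{h\in I'}\beta(h)\chi(h)\ll X^{1-\delta}$ for some $\delta>0$.

Put $\Theta=\sum_{h\in I'}\beta(h)$. For $4\mid k$, the sum of $\beta$ over $h\in I'$ in a reduced class modulo $k$ that is $1\pmod4$ is therefore
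$$\frac{2\Theta+O(YL^{O(1)}/z)}{\varphi(k)}.$$
The error term accounts for the $h$ that share a prime factor, necessarily above $z$, with $k$.

Apply the fundamental lemma with level $e^{\sqrt L}$ to $\Lambda_v$. Up to an acceptable error, the sum of $F'$ in the statement is
$$\frac{2\Theta}{V\varphi(k_0d)}\prod_{p\le v}\frac p{p-1}\prod_{\substack{5\le p\le v\\p\nmid d}}\frac{p-2}{p-1}=\Big(1+O\Big(\frac1z\Big)\Big)\frac{18\Theta}{V^3k_0d}\prod_{p\mid P/d}\Big(1-\frac2p\Big).$$
The corresponding sum of $M$ is $|I'|(V^2k_0d)^{-1}\prod_{p\mid P/d}(1-2/p)$, with an acceptable error. So we take $\mathfrak c'=18\Theta/(V|I'|)$. This equals $(3+o(1))\mathfrak a\mathfrak s$ by (3.4) and Mertens' theorem. ∎

**Proof of Theorem 1.2.** Let $E$ be as in Section 3.1, with $Z$ as in (c) and $W_i\ll L^A$.

In $\langle F_1',M_2\rangle$, bound $1_{(h_2,P)=1}$ from below by a sieve of level $z^s$. For each $n\in E$, Lemma 4.1 replaces $F_1'$ by $\mathfrak c'M_1$. With respect to the weight $M_1$, the condition $p\mid h_2$ has density $0$ or $1/(p-2)$. If $s$ is large in terms of $\varepsilon$, the fundamental lemma gives
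$$\langle F_1',M_2\rangle\ge(3-\varepsilon)\mathfrak a\mathfrak s\langle M_1,M_2\rangle.$$
The same bound holds for $\langle M_1,F_2'\rangle$.

Let $f_i\ge F_i'$ be the functions of case (c). They have the same constant $\mathfrak c\gg L^{-1}$, and the semilinear sieve gives
$$\mathfrak c\le(3+o(1))\,\mathfrak a\mathfrak s\,(\tfrac14+\varepsilon)^{-1/2}\le(6-9\varepsilon)\mathfrak a\mathfrak s .$$
As in the vector sieve [1], we expand the inequality $\langle f_1-F_1',f_2-F_2'\rangle\ge0$. By (3.1) and Proposition 2.2,
$$\begin{aligned}\langle F_1',F_2'\rangle&\ge\langle F_1',f_2\rangle+\langle f_1,F_2'\rangle-\langle f_1,f_2\rangle\\&=\mathfrak c\langle F_1',M_2\rangle+\mathfrak c\langle M_1,F_2'\rangle-\mathfrak c^2\langle M_1,M_2\rangle+O(YL^{-2})\\&\ge7\varepsilon\,\mathfrak c\,\mathfrak a\mathfrak s\langle M_1,M_2\rangle+O(YL^{-2}).\end{aligned}$$
This is positive by (3.2), a contradiction. ∎

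**Proof of Corollary 1.3.** Part (i) is immediate. For (ii), choose $W\in\{2,4,18,36\}$ and $h_0$ so that $p=Wh+1$ satisfies $4\mid n-p$ and $n-p\not\equiv2\pmod3$ for $h\in\mathcal I$. Lemma 4.1, with $d=1$ and $X=\frac12n^{2/3+\varepsilon}$, supplies $X^{1-o(1)}$ such primes in $\mathscr P$. By Theorem 1.2, the numbers $n-p$ cannot all be exceptions. ∎

## 5 Reduction to a power-saving estimate

We turn to Proposition 2.2. Put $w=W$ in cases (a) and (c), and $w=1$ in case (b). Then $m\asymp N:=wY$. For $(d,6)=1$, the condition $d\mid h^*$ says that $m$ lies in a certain reduced class $x_d\pmod d$. Let
$$\nu=\nu_0\nu_1,\qquad\nu_0(h)=V^{-1}\sum_{d\mid(h^*,P),\ d\le X^\varepsilon}\mu(d),\qquad\nu_1(h)=\sum_{d\mid h^*}\lambda_d .$$
Thus $\nu$ is a divisor sum over squarefree $d\le D_*:=DX^{2\varepsilon}$ coprime to $6$.

Following Heath-Brown [6], we approximate $u$ by a short sum of Ramanujan sums. Put $Q=wX^{2\varepsilon}$ and
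$$\kappa_n=\sum_{n\mid\ell}\frac{\xi(\ell)}\ell,\qquad\sigma_r=\frac1{\varphi(r)}\sum_{n\mid r}\mu\Big(\frac rn\Big)n\kappa_n,\qquad u^\sharp(m)=\sum_{r\le Q}\sigma_rc_r(m).$$
We have $\kappa_n\ll L/n$ and $\sigma_r\ll\tau(r)L/\varphi(r)$. Hence $u^\sharp=u_1*1$, where $u_1(n)\ll(\tau(n)L)^{O(1)}$ is supported on $n\le Q$. In all three cases
$$QD_*\le Y^{1/2}X^{-\varepsilon}.\tag{5.1}$$

**Proposition 5.1.** *The function $f_0(h)=1_I(h)\nu(h)(u-u^\sharp)(m)$ satisfies $\|f_0\|_E^2\prec YX^{-\eta}$.*

**Proof of Proposition 2.2 assuming Proposition 5.1.** Call an integer *rough* if it is coprime to $6P$. As $\xi$ is supported on rough numbers,
$$u^\sharp(m)=\sum_{r\mid6P,\ r\le Q}\frac{\mu(r)c_r(m)}{\varphi(r)}u_{(r)}(m),\qquad u_{(r)}=\sum_{r'\le Q/r,\ r'\text{ rough}}\sigma_{r'}c_{r'}.$$
The function $h\mapsto u_{(r)}(m)\nu_1(h)$ has a rough period. Its mean is
$$\sum_{r'}\sigma_{r'}\mu(r')\sum_{r'\mid d}\frac{\lambda_d}d=\frac{\mathfrak c}3+O(L^{O(1)}z^{-1/2}).\tag{5.2}$$
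Let $\Psi_0$ be the result of replacing each $u_{(r)}\nu_1$ in $u^\sharp\nu$ by its mean, and put $\Psi=u^\sharp\nu-\Psi_0$.

We first estimate $\Psi$. It is a combination of indicators of residue classes to moduli $n\le QD_*$, and the coefficients belonging to a given $n$ have total size $\ll(\tau(n)L)^{O(1)}$. So $\Psi(h)=\sum_\theta\psi_\theta e(\theta h)$, where $\theta$ runs over reduced fractions with denominator $r\le QD_*$ and $\psi_\theta\ll(\tau(r)L)^{O(1)}/r$. By construction, only $r$ with a prime factor above $z$ occur.

Let $K(h)=Z^{-2}\#\{(n,n')\in E^2:n-n'=h\}$. Opening the square gives
$$\|\Psi1_I\|_E^2=\sum_\theta|\psi_\theta|^2\sum_hK(h)(|I|-|h|)_+\,e(\theta h)+O\big((QD_*)^2L^{O(1)}\big),$$
since the fractions are $(QD_*)^{-2}$-spaced. The error term is acceptable by (5.1).

The inner sum is non-negative for every real $\theta$. We may therefore insert the bound for $\psi_\theta$ and sum over all numerators modulo $r$. The main term is then
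$$\ll YL^{O(1)}\sum_hK(h)\sum_{r\mid h}\frac{\tau(r)^{O(1)}}r\ll YL^{O(1)}\Big(\frac1z+\frac1Z\Big).$$
Here $r\le QD_*$ still has a prime factor above $z$, and we used that $h\ne0$ has $O(L)$ prime factors.

Now consider $\Psi_0$. The error term in (5.2) contributes acceptably to $\|\Psi_01_I\|_2^2$. By (3.3), we may discard the $h$ for which $m$ or $h^*$ has a divisor of $6P$ exceeding $X^\varepsilon$, as it then has one in $(X^\varepsilon,zX^\varepsilon]$. For the remaining $h$ we have $\nu_0=V^{-1}1_{(h^*,P)=1}$. By (3.3) again, we may complete the sum over $r$ to
$$\sum_{r\mid6P}\frac{\mu(r)c_r(m)}{\varphi(r)}=3V^{-1}1_{(m,6P)=1}.$$
Finally, restriction to $\mathcal I$ does not increase $\|\cdot\|_E$, because $E\subset12\mathbb Z$. On $\mathcal I$ we have $(m,6)=1$, and the proposition follows. ∎

## 6 Preparation for the circle method

With $K$ as above, put
$$R=\frac YZ\ge1,\qquad K_q=\sum_{q\mid h}K(h),\qquad\Phi(\alpha)=\sum_hK(h)e(h\alpha)\ge0 .$$
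Then $\|f\|_E^2=\int_0^1|\widehat f|^2\Phi$. The measure $d\pi=Y\Phi(\gamma)\,d\gamma$ on $\mathbb R/\mathbb Z$ has total mass $R$.

**Lemma 6.1.** *For positive integers $q,r$ and for $T,\varrho>0$ we have*
$$\sum_{r\le T}K_{qr}\prec K_q+\frac TZ,\qquad K_{qr}\ge\frac{K_q}r,\qquad\pi\{\gamma:\|q\gamma\|\le\varrho\}\ll Y\varrho K_q .$$

**Proof.** The first bound follows from the divisor bound for $h\ne0$ and from $K(0)=1/Z$. The second is the Cauchy–Schwarz inequality, since $K_q$ is the probability that two random elements of $E$ are congruent modulo $q$. For the third, majorize the indicator of $\|x\|\le\varrho$ by a multiple of a Fejér kernel with coefficients $O(\varrho)$, and use $K\ge0$. ∎

Let $\eta_1=C_0\eta$, where $C_0\ge1$ is an absolute constant fixed in Lemma 7.3, and let $R_1=RX^{\eta_1}$. Define
$$\mathcal Q=\{q\le R_1:K_q\ge X^{-\eta_1}\},\qquad\mathfrak M_q=\{\alpha:\|qw\alpha\|\le R_1w/Y\}.$$
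The minor arcs $\mathfrak m$ are the complement of $\bigcup_{q\in\mathcal Q}\mathfrak M_q$. By Lemma 6.1, $|\mathcal Q|\prec X^{\eta_1}$, and $\mathcal Q$ contains every $q\le X^{\eta_1}$.

We need three standard Diophantine facts.

**Lemma 6.2.** *(i) Let $\mathcal S$ be a set of integers $1\le n\le T$ with $\|n\alpha\|\le\varrho$. Then either $|\mathcal S|\ll T\varrho$, or there is an $s$ such that $s\mid n$ and $\|n\alpha\|=\frac ns\|s\alpha\|$ for all $n\in\mathcal S$.*

*(ii) Let $\mathcal S$ be a set of integer pairs with $|a|\le T_1$, $|k|\le T_2$ and $\|a\alpha+k\beta\|\le\varrho$, not contained in a line through the origin. Then either $|\mathcal S|\ll T_1T_2\varrho$, or there is an integer $q\ge1$ with*
$$q\ll T_1T_2/|\mathcal S|,\qquad\|q\alpha\|\ll T_2\varrho/|\mathcal S|,\qquad\|q\beta\|\ll T_1\varrho/|\mathcal S|.$$

*(iii) Let $10\varrho\le\delta\le\frac12$. If $\|\beta n^2\|\le\varrho$ for at least $\delta T$ integers $1\le n\le T$, then $\|q\beta\|\ll\delta^{-O(1)}\varrho/T^2$ for some $1\le q\ll\delta^{-O(1)}$.*

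**Proof.** Suppose that a finite subset of a lattice of rank $r$ contains $r$ independent points. Choose $r$ such points generating a sublattice of largest index $\iota$. Every point of the set then has coordinates in $[-1,1]$ with respect to them, so the set has at most $3^r\iota$ elements.

For (i), apply this to the points $(n,l)$, where $l$ is the integer nearest to $n\alpha$. If they span the plane, then $\iota\le2T\varrho$. Otherwise they are multiples of one primitive vector.

For (ii), use the points $(a,k,l)$ with $l$ nearest to $a\alpha+k\beta$. If they span $\mathbb R^3$, then $\iota\le6T_1T_2\varrho$. Otherwise they span a plane, and two of them have a cross product divisible by some $\iota\ge|\mathcal S|/9$. Put $q=|ak'-a'k|/\iota$. Eliminating $\beta$ from the two inequalities gives $\|q\alpha\|\le2T_2\varrho/\iota$, and eliminating $\alpha$ gives $\|q\beta\|\le2T_1\varrho/\iota$.

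In (iii), take $q=n^2$ if $T\le\delta^{-O(1)}$. Otherwise Weyl's theorem [4, Proposition 4.3] gives $q\ll\delta^{-O(1)}$ with $\beta':=\|q\beta\|\ll\delta^{-O(1)}T^{-2}$. The integer nearest to $\beta'n^2$ takes $\delta^{-O(1)}$ values. So it is the same for two solutions with $n-n'\gg\delta^{O(1)}T$, and then $\beta'(n^2-n'^2)\le2q\varrho$. ∎

## 7 Type I and type II sums on the minor arcs

A *smooth* sequence is the function $1$ or $\log$ restricted to an interval.

**Lemma 7.1.** *Let $f(h)=1_I(h)\nu(h)(u_1*u_2)(m)$, where $u_2$ is smooth and $u_1\prec1$ is supported on $[1,A]$. If $(AD_*)^2\le YZX^{-\varepsilon}$, then $\int_{\mathfrak m}|\widehat f|^2\Phi\prec YX^{-\eta}$.*

**Proof.** Put $\mathfrak h(\alpha)=\min_{s\ge1}\max(s,Y\|s\alpha\|)\le Y^{1/2}$. Summing geometric series gives
$$\widehat f(\alpha)\prec\sum_{k\le AD_*}\min\big(Y/k,\|k\alpha\|^{-1}\big).$$
For $T\ge1$, Lemma 6.2(i) shows that there are $\ll k_1^2T/Y+k_1T/\mathfrak h(\alpha)$ integers $k\sim k_1$ with $\|k\alpha\|\le k_1T/Y$. Summing dyadically over $k_1$ and $T$, we get $\widehat f(\alpha)\prec AD_*+Y/\mathfrak h(\alpha)$.

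Lemma 6.1 gives $\pi\{\mathfrak h\le H\}\prec H$ for $H\ll Y^{1/2}$, and $\mathfrak h>X^{\eta_1}$ on $\mathfrak m$. So the integral is $\prec(AD_*)^2/Z+YX^{-\eta_1}$. ∎

**Lemma 7.2.** *Let $AB\asymp N$ and*
$$f(h)=1_I(h)(u_1*u_2)(m)\sum_{d_1d_2\mid h^*}\lambda(d_1,d_2).$$
*Here $u_1,u_2,\lambda\prec1$ are supported on $a\asymp A$, on $b\asymp B$, and on $d_i\sim D_i$ with $d_1d_2$ squarefree and coprime to $6$. Suppose that*
$$\frac{wD_1}A,\quad\frac{AD_1D_2^2}Z,\quad\frac{RwD_1}{A^2},\quad\frac{R^2wD_1}Y\quad\text{are all }\ll X^{-\varepsilon}.\tag{7.1}$$
*Then $\int_{\mathfrak m}|\widehat f|^2\Phi\prec YX^{-\eta}$.*

**Proof.** Call $d_1$ *good* if $K_{d_1}\le X^\eta/D_1$. By Lemma 6.1 there are $\prec D_1X^{-\eta}$ other values, and the corresponding part of $f$ has $\|\cdot\|_2^2\prec YX^{-\eta}$. So we keep only the good $d_1$. We also remove $1_I$ by separating variables.

By duality, the integral equals $|\sum_hf(h)G(h)|^2$, where
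$$G(h)=\int_{\mathfrak m}\psi(\alpha)\Phi(\alpha)^{1/2}e(\alpha h)\,d\alpha,\qquad\|\psi\|_2=1.$$
Write $m=ab$. Apply the Cauchy–Schwarz inequality with $b$ and $d_1$ outside, giving $b$ a $C^\infty$ weight, and open the square. The new variables $a,a',d_2,d_2'$ satisfy $a\equiv a'\pmod{wd_1}$. The variable $b$ lies in at most one class modulo $w\Delta$, where $\Delta=d_1[d_2,d_2']$. By (7.1), $T:=B/(w\Delta)\ge1$.

Poisson summation shows that
$$\mathcal F_T(x):=\sum_l(1-|l|/T)_+^2\,e(lx)\asymp T(1+T\|x\|)^{-2}.$$
For frequencies $\alpha,\alpha'$ from the two copies of $G$, the sum over $b$ is thus $\ll\mathcal F_T(\Delta(a\alpha-a'\alpha'))$. We use symmetry and the inequality
$$2|\psi(\alpha)\psi(\alpha')|(\Phi(\alpha)\Phi(\alpha'))^{1/2}\le|\psi(\alpha)|^2\Phi(\alpha')+|\psi(\alpha')|^2\Phi(\alpha).$$
This gives
$$\int_{\mathfrak m}|\widehat f|^2\Phi\prec BD_1\sup_{\alpha\in\mathfrak m}\sum_{d_1,d_2,d_2'}\ \sum_{a\equiv a'\,(wd_1)}\int_0^1\Phi(\alpha')\mathcal F_T(\Delta(a\alpha-a'\alpha'))\,d\alpha'.$$

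Write $a=a'+wd_1k$. By positivity we may extend the sum to all $k$ with the weight $(1-|k|/k_0)_+^2$, for a suitable $k_0\asymp A/(wD_1)$. After integrating over $\alpha'$ and summing over $k$, we are left with at most
$$\sum_lK(\Delta a'l)\mathcal F_{k_0}(wd_1\Delta l\alpha).$$
Each non-zero integer equals $[d_2,d_2']l$ in $\prec1$ ways, and $BD_1k_0\asymp Y$. Treating $l=0$ separately, we obtain
$$\int_{\mathfrak m}|\widehat f|^2\Phi\prec Y\Big(\frac{AD_1D_2^2}Z+\sup_{\alpha\in\mathfrak m}\Sigma(\alpha)\Big),$$
where
$$\Sigma(\alpha)=\frac1{k_0}\sum_{d\sim D_1\text{ good}}\ \sum_{a\asymp A}\ \sum_{l\ne0}K(dal)\,\mathcal F_{k_0}(d^2lw\alpha).$$
The next lemma completes the proof. ∎

**Lemma 7.3.** *Assume (7.1), and let $C_0$ be large enough. If $\Sigma(\alpha)\ge X^{-\eta}$, then $\alpha\notin\mathfrak m$.*

**Proof.** Write $\vartheta=w\alpha$, and within this proof write $D$ for $D_1$. We must find $s\lesssim R$ with $\|s\vartheta\|\lesssim Rw/Y$ and $K_s\gtrsim1$. From (7.1) we have
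$$k_0\gg X^\varepsilon,\qquad R\ll Ak_0X^{-\varepsilon},\qquad RD\ll ZX^{-\varepsilon},\qquad RwD^2\ll YX^{-\varepsilon}.$$

*Step 1: simultaneous approximations.* Expand $\mathcal F_{k_0}$ as a sum over $k$. Since $\sum_{d,a,l\ne0}K(dal)\prec1$, the terms with $(a,k)>X^{2\eta}$ contribute $\prec X^{-2\eta}$. In the other terms we restore $l=0$, at a cost of $O(AD/Z)$.

The function $K$ is supported on $[-Y,Y]$. Inserting a $C^\infty$ cutoff in $l$ and applying Poisson summation, we get
$$\sum_lK(dal)e(kld^2\vartheta)\ll\frac1{AD}\,\pi\{\gamma:\|ad\gamma+kd^2\vartheta\|\le\varrho\}+X^{-10},\qquad\varrho=\frac{X^\eta AD}Y.$$
Let $\mathcal N(d,\gamma)$ count the pairs $a\asymp A$, $|k|\le k_0$ with $(a,k)\le X^{2\eta}$ and $\|ad\gamma+kd^2\vartheta\|\le\varrho$. We have shown that
$$\sum_d\int\mathcal N(d,\gamma)\,d\pi\gg X^{-\eta}ADk_0 .$$

The pairs $(d,\gamma)$ with $\mathcal N\ll X^{2\eta}+Ak_0\varrho$ contribute only $O(X^{2\eta-\varepsilon}ADk_0)$. For the others, the points $(a,k)$ cannot lie on a line through the origin, and the second alternative of Lemma 6.2(ii) holds.

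Give pairs $(d,\gamma)$ the product of counting measure and $\pi$. Divide them dyadically according to the size $H$ of $Ak_0/\mathcal N$ and the size $q_0$ of $q$. We find $1\le q_0\ll H$ and a set $\mathcal G$ of pairs, of measure $\gtrsim DH$, each of which has a $q\sim q_0$ with
$$\|qd\gamma\|\lesssim HD/Y,\qquad\|qd^2\vartheta\|\lesssim HwD^2/Y.\tag{7.2}$$
In particular $H\lesssim R$. By Lemma 6.1, and since $d$ is good,
$$\pi\{\gamma:(d,\gamma)\in\mathcal G\}\lesssim HD\sum_{q\ll H}K_{qd}\lesssim HD(K_d+H/Z)\lesssim H.\tag{7.3}$$
Below we shrink $\mathcal G$ several times, always keeping measure $\gtrsim DH$.

*Step 2: the denominator of $\gamma$.* For each $\gamma$, apply Lemma 6.2(i) to the integers $qd$ in (7.2). Each of them arises from $\prec1$ values of $d$. If the first alternative holds, then $\gamma$ is paired with $\lesssim H^2D^2/Y$ values of $d$. Such pairs have total measure $\lesssim DH\cdot R^2D/Y$, and we discard them.

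For every other $\gamma$ there is an $r=r(\gamma)$ that divides all the $qd$ and satisfies $\|r\gamma\|\lesssim rH/(q_0Y)$. Keep only the $d$ for which $(d,r)$ takes its most frequent value $g=g(\gamma)$. Then restrict to $r\sim r_0$ and $g\sim g_0$. Since $r/g$ divides $q$, we have $r_0\ll q_0g_0$. Lemma 6.1 gives
$$\pi\{\gamma:r(\gamma)=r\}\lesssim(r_0H/q_0)K_r,\qquad\sum_{r\sim r_0}K_r\lesssim1.\tag{7.4}$$

The $\gamma$ that occur therefore have measure $\lesssim\min(R,r_0H/q_0)$. Each is paired with $O(D/g_0)$ values of $d$. Comparing with the measure of $\mathcal G$, we find that
$$r_0\gtrsim q_0g_0,\qquad g_0H\lesssim R.$$
We may also assume that every $\gamma$ that occurs is paired with $\gtrsim D/g_0$ values of $d$.

*Step 3: the denominator of $\vartheta$.* Fix $\gamma$, and write $d=gd'$ and $q=q'r/g$. Then $q'\lesssim1$. For some value of $q'$ there are $\gtrsim D/g_0$ integers $d'\ll D/g_0$ with
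$$\|q'rg\vartheta\,d'^2\|\lesssim HwD^2/Y\lesssim X^{-\varepsilon}.$$
Lemma 6.2(iii) yields an integer $n_\gamma=q''rg$, with $q''\lesssim1$, such that $\|n_\gamma\vartheta\|\lesssim Hwg_0^2/Y$.

By (7.3), $\gtrsim D$ values of $d$ occur in $\mathcal G$. Hence $\gtrsim g_0$ values of $g$ occur, and by the divisor bound so do $\gtrsim g_0$ values of $n_\gamma$. The first alternative of Lemma 6.2(i) would allow only
$$\lesssim q_0Hwg_0^4/Y\lesssim g_0R^2wD/Y\ll g_0X^{-\varepsilon}$$
values. So one integer $s$ divides every $n_\gamma$, and
$$\|s\vartheta\|\lesssim sHw/(q_0Y).\tag{7.5}$$

*Step 4: conclusion.* At most $2\tau(s)D/T$ integers $d\sim D$ have $(d,s)>T$. By (7.3), we may therefore assume that $(d,s)\lesssim1$ throughout $\mathcal G$. As $s\mid q''rg$ and $g\mid d$, every remaining $r$ satisfies $(s,r)\gtrsim s$. Thus $s\lesssim r_0\ll q_0g_0\lesssim R$, and (7.5) gives $\|s\vartheta\|\lesssim Rw/Y$.

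The remaining $\gamma$ have measure $\gtrsim g_0H$. So (7.4) shows that $\sum K_r\gtrsim1$, the sum being over the remaining $r$. The same holds after fixing a suitable value $s_1$ of $(s,r)$. Since $r_0/Z\lesssim X^{-\varepsilon}$, Lemma 6.1 gives first $K_{s_1}\gtrsim1$ and then $K_s\ge K_{s_1}s_1/s\gtrsim1$. ∎

## 8 Factorizing the sieve weights

We now prove that
$$\int_{\mathfrak m}|\widehat{f_0}|^2\Phi\prec YX^{-\eta}.\tag{8.1}$$
Lemma 7.1 and (5.1) take care of $u^\sharp$.

When $u=\Lambda$, we apply Heath-Brown's identity [9, Proposition 13.3] of order $10$ and divide all variables dyadically. This gives $\prec1$ convolutions of sequences of lengths $X^{a_i}$, where $\sum a_i=1+O(1/L)$. Every sequence longer than $(2X)^{1/10}$ is smooth.

For each type II length $A$, we shall factor every $d$ in the support of the beta sieve as $d_1d_2$, with
$$wd_1\ll AX^{-\varepsilon},\qquad Ad_1d_2^2\ll ZX^{-5\varepsilon},\qquad Rwd_1\ll A^2X^{-\varepsilon}.\tag{8.2}$$
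The factors coming from $\nu_0$ and $\mathcal A$ have product at most $X^{2\varepsilon}$, and we then attach them to $d_2$. The last condition in (7.1) is automatic, since $R^2wD\le YX^{-\varepsilon}$ in all cases. After a dyadic division, Lemma 7.2 applies.

In cases (a) and (b) we have $R\le X^{0.041}$ and $A\ge X^{0.29}$, so the third condition in (8.2) follows from the first. We write $d=p_1p_2\cdots$ with $p_1>p_2>\cdots$.

**Case (a).** If some $a_i\ge\frac12$, Lemma 7.1 applies, as $XD_*^2\le X^{1.83}$ and $YZ\ge X^{1.91}$. Otherwise some subsum of the $a_i$ lies in $[\frac13,\frac23]$. So we may take $X^{1/3}\ll A\ll X^{1/2}$.

We argue as in [20, Section 9]. Let $d_1$ be the longest product $p_1\cdots p_i$ not exceeding $T=AW^{-1}X^{-\varepsilon}$. If $d_1=d$, then $Ad\ll X^{0.91}$. Otherwise, the choice of $\sigma$ ensures that $p_1<y\le T$, and the condition $p_1p_2^2\le D$ gives $p_2\le D^{1/3}$. Hence $d_1>TD^{-1/3}$, and
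$$Ad_1d_2^2\le AD^2/d_1\le WD^{7/3}X^\varepsilon\le X^{0.959}.$$

**Case (b).** By its definition, $u$ is a sum of $O(L)$ convolutions with $y\le A\le\sqrt{2Y}$. If $D\le AX^{-\varepsilon}$, take $d_1=d$. Then $Ad\ll ZX^{-10\varepsilon}$.

Otherwise we use that $p_1\cdots p_{i-1}p_i^2\le D$ for all $i$. The primes can therefore be distributed one at a time so that $d_1\le AX^{-\varepsilon}$ and $d_2\le DX^\varepsilon/A$. Then $Ad_1d_2^2\le D^2X^\varepsilon\le ZX^{-19\varepsilon}$.

**Case (c).** If some $a_i\ge\frac5{12}$, Lemma 7.1 applies, since $2(\frac7{12}+\frac14)=1+\frac23$.

Otherwise some subsum $a$ lies in $[\frac14,\frac5{12}]$. This is clear if some $a_i\ge\frac14$. If not, merge parts for as long as all of them stay below $\frac14$. Up to $O(1/L)$, either one part now equals $\frac14$, or at least five parts remain and the two smallest have sum in $[\frac14,\frac25]$.

Take $A=X^a$. Let $d_1$ be the longest product $p_1\cdots p_i$ not exceeding $T=A^2X^{-1/3}$. The third condition in (8.2) holds because $Rw\le X^{1/3-10\varepsilon}$. The first holds because $d_1\le(TD)^{1/2}\le AX^{-1/24+\varepsilon}$.

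For the second, if $d_1=d$ then $Ad\le X^{2/3+\varepsilon}$. Otherwise $p_1<D^{1/2}\le T$, so $i\ge1$ and $d_1^2>d_1p_{i+1}>T$. Hence
$$Ad_1d_2^2\le AD^2T^{-1/2}=X^{2/3+2\varepsilon}.$$
This proves (8.1).

## 9 The major arcs

Fix $q\in\mathcal Q$, and put $k=qw^2$ and $T=R_1X^\eta/q$. Then $kT\lesssim w^2R$. In all three cases
$$w\le N^{1/20},\qquad w^3R\le N^{1/3},\qquad w^3RD_*^2\le NX^{-\varepsilon},\qquad w^7R^3D_*^3\le N^{1.76}.\tag{9.1}$$

### 9.1 Passing to characters

Split $f_0$ into parts $f_g$ according to the value $g=(m,k)$. We have $\|f_g\|_2^2\prec Y/g$ and $|\mathcal Q|\prec X^{\eta_1}$. So it suffices to prove, for $g\le X^{3\eta_1}$, that
$$\int_{\mathfrak M_q}|\widehat{f_g}|^2\lesssim YX^{-\varepsilon}.\tag{9.2}$$

If $b_m\prec1$ is supported on $m\asymp N$ and $T_0=TX^{-\eta}$, then
$$\int_{|\beta|\le T_0/N}\Big|\sum_mb_me(\beta m)\Big|^2d\beta\ll\frac1N\int_{-T}^T\Big|\sum_mb_mm^{it}\Big|^2dt+X^{-10}.$$
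Indeed, the left side equals $|\sum b_mG(m)|^2$ for a function $G$ with $\|G^{(i)}\|_2\ll_i(T_0/N)^i$ for all $i\ge0$. After a $C^\infty$ truncation to $e^x\asymp N$, the $i$th derivative of $G(e^x)$ has norm $\ll_i T_0^iN^{-1/2}$. Fourier inversion in $x$ and the Cauchy–Schwarz inequality give the claim.

By orthogonality, the sum over the $qw$ arcs of $\mathfrak M_q$ becomes $qw$ times a sum over the classes of $h$ modulo $qw$. These correspond to distinct classes of $m$ modulo $k$. We regard $\nu$ as a function of $m$, through the conditions $m\equiv x_d\pmod d$, and extend the sum to all classes with $(m,k)=g$.

Write $m=gm'$, and let $\mathcal K$ be the interval in which $m$ lies. We obtain
$$\int_{\mathfrak M_q}|\widehat{f_g}|^2\lesssim1+\frac1N\sum_{\psi\ (k/g)}\int_{-T}^T\Big|\sum_{gm'\in\mathcal K}(u-u^\sharp)(gm')\nu(gm')\psi(m')m'^{it}\Big|^2dt .$$

Only $d$ coprime to $g$ contribute to $\nu(gm')$, and we detect $gm'\equiv x_d\pmod d$ by characters. Each such character is a product of three factors: a character modulo $(d,k)$, a primitive character of conductor coprime to $k$, and the principal character to some modulus $l$. We absorb the first factor into $\psi$. By Minkowski's inequality, summing over this factor and over $l$ costs $\prec1$.

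It therefore suffices to prove, for $k'\mid k$ and $l,U\le D_*$, that
$$\mathcal T:=\sum_{\psi\ (k')}\int_{-T}^T\Big(\frac1U\sum_{\substack{d\sim U\\(d,k)=1}}\ \sum_{\chi\ (d)\text{ primitive}}|S(\chi\psi,t)|\Big)^2dt\lesssim\frac{N^2}{wX^\varepsilon},\tag{9.3}$$
where
$$S(\chi,t)=\sum_{gm'\in\mathcal K,\ (m',l)=1}(u-u^\sharp)(gm')\chi(m')m'^{it}.$$

### 9.2 Large conductors

Let $U>w^{1/2}X^\varepsilon$. By the decompositions of Section 8, $u-u^\sharp$ is a sum of $\prec1$ convolutions $u_1*u_2$ of two kinds. In the first, the lengths satisfy $N^{1/10}\ll A\le B$. In the second, $u_2$ is smooth and $u_1$ has length $\ll N^{1/10}$. Up to factors $\lesssim1$, these shapes survive the substitution $m=gm'$, because
$$(u_1*u_2)(gm')=\sum_{g_1g_2=g}\ \sum_{ab=m',\ (a,g_2)=1}u_1(g_1a)u_2(g_2b).$$

For the first kind, separate the variables and apply the Cauchy–Schwarz inequality to the sum over $d$ and $\chi$. For fixed $\psi$ and $t$, the large sieve bounds the factor involving $u_1$ by $\prec A(A+U^2)$.

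For the factor involving $u_2$, we sum over $\psi$ and integrate over $t$ as well. Gallagher's lemma [3] and the large sieve in each class modulo $k'$ give the bound $\prec B(B+kTU^2)$. Hence
$$\mathcal T\lesssim N^2\Big(\frac1{U^2}+\frac1A+\frac{w^2R}B+\frac{w^2RU^2}N\Big),$$
which is enough by (9.1).

For the second kind, $\chi\psi$ is non-principal. The Pólya–Vinogradov inequality and partial summation give $S\lesssim N^{1/10}T(kU)^{1/2}$. So $\mathcal T\lesssim N^{1/5}(kTU)^3\lesssim N^{1.96}/w$.

### 9.3 Small conductors

Let $U\le w^{1/2}X^\varepsilon$. We treat each $\chi$ separately. It is then enough to show that
$$\sum_{\psi\ (k'')}\int_{-T}^T|S(\psi,t)|^2dt\lesssim\frac{N^2}{w^2X^{3\varepsilon}}\qquad\text{whenever }k''T\lesssim\Omega:=w^{5/2}RX^\varepsilon.\tag{9.4}$$
By (9.1), errors $\lesssim N^{3/4}$ in $S$ are harmless.

In $u(m)=\sum_{\ell n=m}\xi(\ell)\Lambda(n)$, the terms with $(n,glk'')>1$ are such an error. So we may assume that $g\mid\ell$. We apply the explicit formula to the sum over $n$, truncated at height $N^2$. For $u^\sharp$, we use the Pólya–Vinogradov inequality if $\psi$ is non-principal, and direct summation otherwise. Apart from harmless errors, this leaves the contribution of the zeros and, for principal $\psi$, the term
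$$\sum_{n\mid lk''}\mu(n)(\kappa_{gn}-\kappa^\sharp_{gn})\int_{\mathcal K}(x/g)^{it}dx,\qquad\kappa_n^\sharp=\frac1n\sum_{r\mid n,\ r\le Q}\sigma_r\varphi(r).$$

We have $\kappa_n^\sharp=\kappa_n$ for $n\le Q$, and both are always $\prec1/n$. So this term is $\prec N/(Q(1+|t|))$, which is acceptable since $Q=wX^{2\varepsilon}$.

It remains to treat the zeros $\beta+i\gamma$. We use Theorem A together with the density estimate
$$\sum_{\psi\ (k'')}N(\sigma,T',\psi)\prec(k''T')^{3(1-\sigma)/(2-\sigma)}\qquad(\tfrac12\le\sigma\le1)$$
from [15, Theorem 12.1], in which the exponent is at most $1$. For $x=N/\ell$ we have $x^2\ge\Omega^3$, and
$$\begin{aligned}\sum_\psi\int_{-T}^T\Big(\sum_{|\gamma|\le N^2}\frac{x^\beta}{1+|\gamma+t|}\Big)^2dt&\prec\sum_\psi\sum_{|\gamma|\le N^2}x^{2\beta}\min\Big(1,\frac T{|\gamma|}\Big)\\&\lesssim\max_{1/2\le\sigma\le11/12}x^{2\sigma}\Omega^{3(1-\sigma)}=x^2\Big(\frac{\Omega^3}{x^2}\Big)^{1/12}.\end{aligned}$$
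The parameters satisfy the following bounds.

- In case (a), $x=X$, $\Omega\le X^{0.11}$ and $w^2\le X^{0.09}$.
- In case (b), $x\ge X^{0.28}$, $\Omega\le X^{0.05}$ and $w=1$.
- In case (c), $x=X$, $\Omega\le X^{1/3}$ and $w\prec1$.

So the last expression is always at most $x^2w^{-2}X^{-0.03}$. Summing over $\ell$ by Minkowski's inequality gives (9.4).

This proves (9.3), and hence (9.2). Since $\Phi\le1$, the estimates (8.1) and (9.2) give Proposition 5.1. The proofs of Theorems 1.1 and 1.2 are complete. ∎
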